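\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\con}{\mathfrak c}
\newcommand{\vf}{\varphi}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\btu}{\bigtriangleup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[A normal measure with connected support]{A normal measure with connected support, without inverse limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28C15, 54D05}

\begin{abstract}
We give a short proof of Plebanek's theorem that a normal probability measure can live on a compact connected space of weight $\con$. The measure is the image of the product measure on $[0,1]^\con$ under a map given by a single formula.
\end{abstract}

\maketitle

\section{Introduction}

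Compact spaces are assumed to be Hausdorff, and $P(K)$ stands for the regular Borel probability measures on a compact space $K$. One calls $\mu\in P(K)$ {\em normal} if every closed set of positive measure has an interior point. This is the same as order continuity of $\mu$ as a functional on $C(K)$, see \cite[Section 4.7]{DDLS}.

The familiar normal measures live on Stone spaces of measure algebras, which are extremally disconnected. Fishel and Papert \cite{FP64} showed that local connectedness is an obstacle to the existence of such measures, and asked whether connectedness is one too. Plebanek \cite{Pl15} proved that it is not; his result is also presented in \cite[Theorem 4.7.24]{DDLS}.

\begin{theorem}[Plebanek]\label{main}
Some compact connected space $L$ of weight $\con$ carries a normal probability measure whose support is the whole of $L$.
\end{theorem}

In \cite{Pl15} the space is the limit of an inverse system of length $\omega_1$, each successor step of which is the limit of another transfinite inverse system. Spaces and measures are built together by recursion, and a separate argument with the countable chain condition reduces normality to a property of zero sets. A related inverse system, using an additional set-theoretic assumption, appears in \cite{Pl20b}.

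The proof below has no inverse systems and no transfinite recursion. We list the measurable subsets $B_\alpha$ of the cube $[0,1]^\con$ so that $B_\alpha$ depends only on the coordinates below $\alpha$, and push the product measure forward by the map
\[ (x_\alpha)_{\alpha<\con}\longmapsto \big(x_\alpha\cdot\chi_{B_\alpha}(x)\big)_{\alpha<\con}.\]
The image measure is normal because every closed set agrees, up to a null set, with one of the open sets $\{y: y_\alpha>0\}$. Its support is connected by an induction on finitely many coordinates.

The geometric idea, that attaching segments over a set gives it an interior and preserves connectedness, is Plebanek's \cite[Lemma 3.1]{Pl15} and has its roots in Kunen's construction \cite{Ku81}. It shows up here in formula (\ref{spikes}). Intersecting a set with an independent one that depends on later coordinates is also a known device in zero-dimensional constructions, see e.g.\ \cite{Pl20a}. Our contribution is to obtain the whole space and its measure at once from the map above. No result of those papers is used.

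\section{Preliminaries}

The support of a finite regular Borel measure $\mu$ on a compact space is the closed set $\supp\mu$ such that an open set is null exactly when it misses $\supp\mu$. We write $f[\mu]$ for the image of $\mu$ under a map $f$. If $f$ is a continuous map between compact spaces, then an open set $V$ is $f[\mu]$-null exactly when it misses the closed set $f(\supp\mu)$, so
\begin{equation}\label{image}
\supp f[\mu]=f(\supp\mu).
\end{equation}

Let $Q=[0,1]^\con$, and let $\pi_J:Q\to[0,1]^J$ be the projection for $J\sub\con$. Denote by $\Sigma$ the product $\sigma$-algebra of $Q$, by $m$ the Lebesgue measure on $[0,1]$, and by $\lambda$ the product of $\con$ copies of $m$, defined on $\Sigma$. Let $\Sigma_\alpha$ be the $\sigma$-algebra generated by the coordinates $x_\beta$, $\beta<\alpha$. Each set in $\Sigma$ involves only countably many coordinates. Since $\con^\omega=\con$ and $\cf\con>\omega$, it follows that
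\begin{equation}\label{count}
|\Sigma|=\con\quad\mbox{and}\quad \Sigma=\bigcup_{\alpha<\con}\Sigma_\alpha.
\end{equation}

By the Stone--Weierstrass theorem, $\Sigma$ is the Baire $\sigma$-algebra of $Q$. Hence every probability measure on $\Sigma$ extends to an element of $P(Q)$; this is the usual Riesz extension, see \cite[Theorem 7.3.1]{Du02}. We need two more routine consequences of compactness.

\begin{lemma}\label{closed}
Let $F\sub Q$ be closed.
\begin{itemize}
\item[(a)] For every $\mu\in P(Q)$ there is $Z\in\Sigma$ with $\mu(Z\btu F)=0$.
\item[(b)] If $\pi_J(F)$ is connected for all finite $J\sub\con$, then so is $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Between a closed set and any open set containing it there is a finite union of basic open boxes. Such a union belongs to $\Sigma$ and depends on finitely many coordinates.

For (a), use regularity to find such unions $V_n\supseteq F$ with $\mu(V_n\sm F)\to 0$, and put $Z=\bigcap_n V_n$. For (b), suppose that $F$ splits into two non-empty closed sets $F_0,F_1$. Take such a union $V$ with $F_0\sub V\sub Q\sm F_1$, depending on a finite set $J$. Then $\pi_J(F)$ splits into the closed sets $\pi_J(F_0)$ and $\pi_J(F_1)$.
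\end{proof}

\section{Proof of Theorem \ref{main}}

Fix a list $\langle B_\alpha:\alpha<\con\rangle$ of the elements of $\Sigma$ such that
\begin{itemize}
\item[\bf 3(i)] every set from $\Sigma$ occurs $\con$ times;
\item[\bf 3(ii)] $B_\alpha\in\Sigma_\alpha$ for every $\alpha<\con$.
\end{itemize}
To get one, take any list satisfying 3(i) and replace by $Q$ each entry that violates 3(ii). By (\ref{count}), every set loses only boundedly many of its occurrences, so 3(i) still holds.

Define a measurable map $\vf:(Q,\Sigma)\to (Q,\Sigma)$ by
\[ \vf(x)_\alpha=x_\alpha\cdot\chi_{B_\alpha}(x)\qquad (\alpha<\con).\]
Let $\mu\in P(Q)$ extend the measure $\vf[\lambda]$, so that $\mu(A)=\lambda(\vf^{-1}(A))$ for $A\in\Sigma$, and put $L=\supp\mu$. Then $L$ is compact, and $\mu$ restricts to an element of $P(L)$ with full support. The next three lemmas complete the proof.

\begin{lemma}\label{normal}
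The measure $\mu$ is normal on $L$.
\end{lemma}

\begin{proof}
Let $F\sub L$ be closed with $\mu(F)>0$. Take $Z\in\Sigma$ as in Lemma \ref{closed}(a), and choose $\alpha$ with $B_\alpha=\vf^{-1}(Z)$. The open set $U=\{y\in Q: y_\alpha>0\}$ satisfies
\[ \vf^{-1}(U)=\vf^{-1}(Z)\sm\{x: x_\alpha=0\},\]
so $\mu(U\btu F)=\mu(U\btu Z)=0$. Thus $U$ has positive measure and meets $L$, while the open set $U\sm F$ is null and misses $L$. This means that $\emptyset\neq U\cap L\sub F$.
\end{proof}

\begin{lemma}\label{connected}
The space $L$ is connected.
\end{lemma}

\begin{proof}
For a finite set $J\sub\con$ write $\vf_J=\pi_J\circ\vf$. By (\ref{image}), $\pi_J(L)$ is the support of $\pi_J[\mu]=\vf_J[\lambda]$. In view of Lemma \ref{closed}(b), it is enough to show that $\pi_J(L)$ is connected. We use induction on $|J|$; for $J=\emptyset$ this set is a single point.

Let $\alpha=\max J$ and $I=J\sm\{\alpha\}$. Split $\vf_I[\lambda]=\nu_0+\nu_1$, where
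\[ \nu_0(A)=\lambda\big(\vf_I^{-1}(A)\sm B_\alpha\big),\qquad
   \nu_1(A)=\lambda\big(\vf_I^{-1}(A)\cap B_\alpha\big).\]
The last coordinate of $\vf_J(x)$ is $0$ off $B_\alpha$ and is $x_\alpha$ on $B_\alpha$. By 3(ii), both $\vf_I$ and $B_\alpha$ are $\Sigma_\alpha$-measurable, and $x_\alpha$ is independent of $\Sigma_\alpha$. Therefore
\[ \vf_J[\lambda]=\nu_0\otimes\delta_0+\nu_1\otimes m.\]
Taking supports and using $\supp\nu_0\cup\supp\nu_1=\pi_I(L)$, we get
\begin{equation}\label{spikes}
\pi_J(L)=\big(\pi_I(L)\times\{0\}\big)\cup\big(\supp\nu_1\times[0,1]\big).
\end{equation}
The first set on the right is connected by the inductive hypothesis, and the second is a union of segments each of which meets the first. Hence $\pi_J(L)$ is connected.
\end{proof}

\begin{lemma}\label{weight}
The weight of $L$ is $\con$.
\end{lemma}

\begin{proof}
We have $w(L)\le w(Q)=\con$. By 3(i), the set $D=\{\alpha: B_\alpha=Q\}$ has cardinality $\con$. As $\pi_D\circ\vf=\pi_D$, the measure $\pi_D[\mu]$ is positive on every non-empty basic open box, so $\pi_D(L)=[0,1]^D$ by (\ref{image}). A continuous surjection between compact spaces cannot raise the weight \cite[Theorem 3.1.22]{En89}, and so $w(L)\ge\con$.
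\end{proof}

The only properties of $\con$ that we used are $\con^\omega=\con$ and its consequence $\cf\con>\omega$. The same proof, carried out in $[0,1]^\kappa$, therefore gives the following.

\begin{theorem}
For every infinite cardinal $\kappa$ with $\kappa^\omega=\kappa$, some compact connected space of weight $\kappa$ carries a normal probability measure of full support.
\end{theorem}

\end{document}
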